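\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The exact minimum mass of a charged spherically symmetric object in $D$ dimensions, for either sign of the cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the greatest lower bound for the mass of a static, spherically symmetric object of given charge and radius, in $D\geq4$ dimensions and for any value of the cosmological constant $\Lambda$. The density and pressures are non-negative, the charge density has one sign, and no equation of state or small parameter is assumed. For $\Lambda>0$ the minimum mass is the larger of the mass of the cold extremal black hole with the same charge and the mass for which gravity vanishes at the surface. A mass and a non-zero charge belong to some such object if and only if they belong to a non-degenerate Reissner--Nordstr\"om--de Sitter black hole. For $\Lambda<0$ the minimum mass is an explicit algebraic function, which tends to zero for large radii. If the mean energy density does not increase outwards, the anti-de Sitter bound improves, and it is then attained by a unique sphere of charged dust. Every bound is shown to be optimal by constructing regular dust solutions. The results replace the minimum mass/radius ratios previously inferred from Buchdahl inequalities, which are quadratic in the charge and can be too small by an arbitrarily large factor.

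\vspace{3mm}
{\bf Keywords}: general relativity; charged objects; minimum mass; cosmological constant; higher dimensions
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A charged body whose material cannot sustain tension must be held together by gravity. It can therefore be neither arbitrarily light nor, because of gravitational collapse, arbitrarily heavy. A cosmological constant adds a force of either sign to this balance. In this paper we find the exact lower end of the allowed mass range. In the Introduction we take $D=4$ and $G=c=1$, and write $m$, $q$ and $R$ for the mass, the absolute value of the Gaussian charge, and the radius.

The upper end of the range has been studied extensively. Buchdahl's inequality
\begin{equation}
2m/R\leq 8/9
\end{equation}
was first obtained for perfect fluids of non-increasing density \cite{Buch}. Sharp versions are known for anisotropic matter \cite{And08,KS} and for charged matter \cite{And09}, and there are extensions that include $\Lambda$ \cite{ABM} and extra dimensions \cite{Wright}.

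A minimum mass associated with $\Lambda$ was proposed by B\"ohmer and Harko \cite{BH05}, who later included charge \cite{BH07}. Burikham, Cheamsawat, Harko and Lake extended these results to $D$ dimensions \cite{BCHL0,BCHL}. For small $q^2/R^2$ and $\Lambda R^2$, the four-dimensional bound of Refs.~\cite{BH07,BCHL} is
\begin{equation}\label{old4}
m\geq\frac{3q^2}{4R}+\frac{\Lambda R^3}{12}.
\end{equation}
There are two reasons to look for a different approach. First, the bound arises as the smaller root of a squared Buchdahl inequality. The unsquared inequality of Ref.~\cite{BCHL} is satisfied automatically at small mass, so it does not by itself yield a lower bound. Second, the derivation assumes that the function $\gamma$, proportional to $Q^2(r)\sqrt{g_{tt}}/r^{2D-3}$, does not increase outwards. For a bounded charge density $\gamma$ vanishes at the centre, and the assumption then forces the charge to vanish.

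Other results indicate that Eq.~(\ref{old4}) is far from optimal. For $\Lambda=0$, the regular overcharged stars in Guilfoyle's family \cite{LZ} and overcharged thin star shells \cite{LL} are under tension. The inequality $m\geq q$ is a theorem when the energy density dominates the charge density pointwise \cite{GH}, although ordinary charged particles violate that hypothesis. For neutral perfect fluids, the density scale relevant to equilibrium is known to be $\Lambda/4\pi$ \cite{Bo04}. Recently, Andr\'easson and Riojas obtained a sharp lower bound on $\sup 2m(r)/r$ for neutral shells with $\Lambda=0$, under a condition on the trace of the energy-momentum tensor \cite{AR}. We know of no earlier determination of the optimal lower mass bound when both $q$ and $\Lambda$ are non-zero.

We solve this problem for matter with non-negative density and pressures, and charge density of one sign. An object of charge $q>0$ and radius $R$ exists if and only if $q^2/R^2+\Lambda R^2<1$. For $\Lambda>0$, the greatest lower bound of its mass is
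\begin{equation}\label{new4p}
m_{\min}=\max\left\{r_c\Big(1-\frac23\Lambda r_c^2\Big),\ \frac{q^2}{R}+\frac{\Lambda R^3}{3}\right\},
\qquad r_c^2=\frac{1-\sqrt{1-4\Lambda q^2}}{2\Lambda}.
\end{equation}
For $\Lambda\leq0$ it is
\begin{equation}\label{new4m}
m_{\min}=\frac{1+2k}{1+k}\left[\sqrt{(1+k)q^2+k^2R^2}-kR\right],\qquad k=\frac{|\Lambda|R^2}{3}.
\end{equation}
We derive the corresponding formulas for every $D\geq4$. We also find the exact minimum under the monotonicity condition on the mean energy density used in Refs.~\cite{BH07,BCHL}.

The paper is organized as follows. In Sec.~\ref{S2} we reduce the field equations to a first order system and describe its dust solutions. The mass limits are derived in Sec.~\ref{S3}, and their optimality is proved in Sec.~\ref{S4}. In Sec.~\ref{S5} we consider limiting cases, compare with the earlier bounds, and draw a consequence for classical models of particles. We discuss the results in Sec.~\ref{S6}.

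\section{Geometry, field equations, and the TOV equation in $D$ dimensions}\label{S2}

We set $c=1$, $\kappa=8\pi G_D$ and $n=D-3\geq1$, and write the line element as
\begin{equation}
ds^2=\zeta^2(r)\,dt^2-\frac{dr^2}{y^2(r)}-r^2d\Omega^2_{n+1}.
\end{equation}
The matter has energy density $\rho$, radial pressure $P$, tangential pressure $P_\perp$ and charge density $\rho_e$. With the normalization of Ref.~\cite{BCHL}, the enclosed charge and the electric energy density are
\begin{equation}
Q(r)=\int_0^r\frac{\rho_e}{y}\,\bar r^{\,n+1}d\bar r,\qquad {\cal U}=\frac{Q^2(r)}{2r^{2n+2}}.
\end{equation}
With a prime denoting $d/dr$, the Einstein equations read
\begin{align}
(n+1)\left[\frac{n(1-y^2)}{2r^2}-\frac{yy'}{r}\right]&=\kappa(\rho+{\cal U})+\Lambda,\label{E1}\\
(n+1)\left[\frac{y^2\zeta'}{r\zeta}-\frac{n(1-y^2)}{2r^2}\right]&=\kappa(P-{\cal U})-\Lambda,\label{E2}\\
\frac{y(y\zeta')'}{\zeta}+\frac{ny^2\zeta'}{r\zeta}+\frac{nyy'}{r}-\frac{n(n-1)(1-y^2)}{2r^2}&=\kappa(P_\perp+{\cal U})-\Lambda.\label{E3}
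\end{align}

By an {\it object of radius $R$} we mean a solution on $0\leq r\leq R$ with the following properties. The metric functions are positive and $y(0)=1$. The functions $\rho$, $P_\perp$ and $\rho_e$ are bounded and piecewise continuous. The radial pressure is continuous and piecewise $C^1$, with $P(R)=0$, and $y$, $\zeta$, $\zeta'$ are continuous. Finally, the matter does not vanish identically in any layer $R-\delta<r<R$. Unless stated otherwise, $Q(R)\neq0$.

We shall refer to three conditions:
\begin{itemize}
\item[(i)] $\rho\geq0$, $P\geq0$ and $P_\perp\geq0$;
\item[(ii)] $Q^2(r)$ is non-decreasing;
\item[(iii)] $(1-y^2)/r^2$ is non-increasing.
\end{itemize}
Condition (i) is always assumed, and the other two only where stated. Conditions (ii) and (iii) are among the hypotheses of Ref.~\cite{BCHL}. By Eq.~(\ref{E1}), condition (iii) says that the mean value of $\rho+{\cal U}$ inside radius $r$ does not increase with $r$.

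We rescale the total mass $M$, the charge and the cosmological constant according to
\begin{equation}
m=\frac{\kappa M}{(n+1)\Omega_{n+1}},\qquad q(r)=\sqrt{\frac{\kappa}{n(n+1)}}\,|Q(r)|,\qquad \ell=\frac{2\Lambda}{(n+1)(n+2)},
\end{equation}
where $\Omega_{n+1}$ is the area of the unit sphere. The symbol $q$ without an argument means $q(R)$. The exterior metric is then
\begin{equation}
\zeta^2=y^2=1-\frac{2m}{r^n}+\frac{q^2}{r^{2n}}-\ell r^2.
\end{equation}
Equation~(\ref{E1}) gives $[r^n(1-\ell r^2-y^2)]'=2\kappa r^{n+1}(\rho+{\cal U})/(n+1)\geq0$. Hence
\begin{equation}\label{ymax}
y^2\leq 1-\ell r^2
\end{equation}
inside the object, with strict inequality at $r=R$.

\subsection{First order form of the structure equations}\label{S2A}

We introduce the variables
\begin{equation}
x=r^n,\qquad Y=xy,\qquad g=\frac{ry\zeta'}{n\zeta},\qquad H=y+g,
\end{equation}
the cosmological terms
\begin{equation}
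L=\frac{n+2}{n}\,\ell r^2,\qquad V=1-\frac{n+1}{n}L=1-\frac{2\Lambda r^2}{n^2},
\end{equation}
and the non-negative matter terms
\begin{equation}
a=\frac{\kappa r^2(\rho+P)}{n(n+1)y},\qquad b=\frac{\kappa r^2(P+P_\perp)}{n^2},\qquad \Pi=\frac{2\kappa r^2P}{n(n+1)}.
\end{equation}
The function $g$ is the dimensionless gravitational acceleration. The function $H$ is proportional to the logarithmic derivative of $r^n\zeta$. For $D=4$ this combination is familiar from Weyl's canonical coordinates \cite{Weyl}. A dot will denote $d/dx$.

The sum of Eqs.~(\ref{E1}) and (\ref{E2}) is $ry'=n(g-a)$. In the sum of Eqs.~(\ref{E2}) and (\ref{E3}) the electric field also cancels, and the substitution $y\zeta'/\zeta=ng/r$ turns it into
\begin{equation}
\frac{nyH'}{r}+\frac{n^2(H^2-1)}{r^2}=\kappa(P+P_\perp)-2\Lambda.
\end{equation}
These two relations and Eq.~(\ref{E2}) are equivalent to the field equations. They take the form
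\begin{align}
\dot Y&=H-a,\label{Yeq}\\
Y\dot H&=V-H^2+b,\label{Heq}\\
q^2(x)/x^2-\Pi&=1-L+y^2-2yH=1-L+g^2-H^2.\label{con}
\end{align}
At the centre $y\to1$, $g\to0$ and $H\to1$. Multiplying Eq.~(\ref{con}) by $x^2$, differentiating, and using $d[x^2(1-L)]/dx=2xV$, we obtain the Tolman--Oppenheimer--Volkoff (TOV) equation
\begin{equation}\label{TOV}
\frac{d}{dx}\left[q^2(x)-x^2\Pi\right]=2x\,(ag-b).
\end{equation}

In the exterior, $Y^2$ equals
\begin{equation}
F(x)=x^2-2mx+q^2-\ell x^{2+2/n},\qquad \ddot F=2V.
\end{equation}
Continuity of $Y$ and $H$ gives $F=Y^2$ and $\dot F=2YH$ at $x_R=R^n$. In terms of $u=m/R^n$ and $\Delta=q^2/R^{2n}$, the surface values are
\begin{equation}\label{surf}
y_R^2=1-2u+\Delta-\ell R^2,\qquad y_RH_R=1-u-\frac{n+1}{n}\ell R^2,\qquad y_Rg_R=u-\Delta-\frac{\ell R^2}{n}.
\end{equation}

We shall use the following elementary fact several times. Suppose that $f$ is locally Lipschitz for $x>0$, tends to zero at the centre, and satisfies $\dot f+{\cal A}f=S$. Suppose also that $S\geq0$, and that ${\cal A}$ is locally bounded for $x>0$ and non-negative near the centre. Then the integrating factor stays bounded as $x\to0$, and
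\begin{equation}\label{IF}
f(x_1)=\int_0^{x_1}S(x)\exp\left(-\int_x^{x_1}{\cal A}\,d\tau\right)dx\geq0.
\end{equation}
Equality requires $S=0$ almost everywhere on $(0,x_1)$.

\subsection{Charged dust solutions}\label{S2B}

For dust we have $b=\Pi=0$. One way to generate solutions is to prescribe a non-decreasing function $q(x)$ and solve
\begin{equation}\label{dust}
\dot H=\frac{V-H^2}{x(H-g)},\qquad g=\sqrt{\frac{q^2(x)}{x^2}+H^2-1+L},
\end{equation}
with $y=H-g$. As long as $g>0$ and $y>0$, the right-hand side is smooth in $H$. If $a$ is defined by Eq.~(\ref{Yeq}), all the field equations hold, and Eq.~(\ref{TOV}) gives
\begin{equation}\label{adust}
a=\frac{q(x)\,\dot q(x)}{xg}\geq0.
\end{equation}

A second way is to prescribe
\begin{equation}
y=y_K\equiv\sqrt{1-Kr^2},
\end{equation}
so that $\rho+{\cal U}$ is constant. This ansatz goes back to Cooperstock and de la Cruz \cite{CC}; see also Ref.~\cite{Iv}. We call the resulting solutions {\it uniform spheres} and label them by $K$. Equation~(\ref{Heq}) becomes the linear equation
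\begin{equation}\label{lin}
\frac{y_K}{r^{2n+1}}\left(r^{2n+1}y_K\zeta'\right)'=\varpi\zeta,\qquad \varpi=(n+1)\left[nK-(n+2)\ell\right].
\end{equation}
Its regular solution is
\begin{equation}\label{hyp}
\zeta_K={}_2F_1(\alpha,\beta;n+1;Kr^2),\qquad \alpha+\beta=n+\tfrac12,\qquad \alpha\beta=\frac{\varpi}{4K},
\end{equation}
with the usual Bessel limit at $K=0$. When Eq.~(\ref{lin}) is written in terms of proper radial distance, its coefficients are smooth away from the centre. Thus $\zeta_K$ and $y_K\zeta_K'$ depend continuously on $K$ and on position. For $K>0$ this remains true at the equator $r=K^{-1/2}$.

Integrating Eq.~(\ref{lin}) from the centre shows that, for $\varpi\geq0$, we have $\zeta_K\geq1$ and $g_K\geq0$. If $\varpi>0$, then $g_K>0$ for $r>0$. Equations~(\ref{Yeq}), (\ref{con}) and (\ref{TOV}) give
\begin{equation}\label{aK}
a_K=g_K+\frac{Kr^2}{ny_K},\qquad q_K^2=x^2\left(1-L+y_K^2-2y_KH_K\right)=2\int_0^x\tau\,a_Kg_K\,d\tau.
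\end{equation}
Near the centre, $g_K$ and $a_K$ are analytic in $r^2$, with leading terms $\varpi r^2/[2n(n+1)]$ and $(n+2)(K-\ell)r^2/(2n)$. If $\varpi>0$ and $K>\ell$, it follows that $q_K$ is $r^{n+2}$ times a positive analytic function of $r^2$. The matter and charge densities are then smooth at the centre.

The value $K=\ell$ corresponds to empty space, for which $a_\ell=q_\ell=0$ and
\begin{equation}\label{empty}
g_\ell=-\frac{\ell r^2}{ny_\ell},\qquad H_\ell=\frac{1}{y_\ell}\left(1-\frac{n+1}{n}\ell r^2\right),\qquad H_\ell^2-g_\ell^2=1-L.
\end{equation}

\section{Mass limits for charged objects in $D$ dimensions}\label{S3}

\subsection{Positive cosmological constant}\label{S3A}

For $\Lambda>0$ the function $V(x)$ is strictly decreasing. It vanishes at $x_u=r_u^n$, where $r_u^2=n^2/(2\Lambda)$. Our method is to compare the object, at each radius, with an electrovacuum solution that has a degenerate horizon. For $0\leq\xi\leq x$ we define
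\begin{equation}
I(\xi,x)=\int_\xi^xV(\tau)\,d\tau,\qquad J(\xi,x)=2\int_\xi^x(x-\tau)V(\tau)\,d\tau.
\end{equation}
These satisfy
\begin{equation}
\partial_xJ=2I,\qquad \partial_x^2J=2V(x),\qquad \partial_\xi J=-2(x-\xi)V(\xi).
\end{equation}
Thus $J(\xi,\cdot)$ is the function $F$ of the solution with a double horizon at $\xi$. In particular, $J(0,x)=x^2(1-\ell r^2)$.

Fix $x\in(0,x_R]$. As $\xi$ increases from $0$ to $\min\{x,x_u\}$, the function $J(\xi,x)$ decreases strictly from $x^2(1-\ell r^2)$ to a non-positive value. By Eq.~(\ref{ymax}), there is therefore a unique $\xi(x)$ such that
\begin{equation}\label{xi}
J(\xi(x),x)=Y^2(x),\qquad 0\leq\xi(x)<\min\{x,x_u\}.
\end{equation}
Since $\partial_\xi J\neq0$ there, $\xi(x)$ is locally Lipschitz. We now introduce
\begin{equation}
Z(x)=YH-I(\xi(x),x),
\end{equation}
which tends to zero at the centre.

Differentiating Eq.~(\ref{xi}) and using Eq.~(\ref{Yeq}), we find
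\begin{equation}
V(\xi)\,\dot\xi=\frac{aY-Z}{x-\xi}.
\end{equation}
Equations~(\ref{Yeq}) and (\ref{Heq}) then give
\begin{equation}
\dot Z=(H-a)H+(V-H^2+b)-V+V(\xi)\dot\xi=b-aH+\frac{aY-Z}{x-\xi}.
\end{equation}
Substituting $H=(Z+I)/Y$, we arrive at the basic identity
\begin{equation}\label{Zeq}
\dot Z+\left(\frac aY+\frac1{x-\xi}\right)Z=b+a\,\frac{Y^2-(x-\xi)I}{Y(x-\xi)}.
\end{equation}
By Eq.~(\ref{xi}), the numerator on the right-hand side is
\begin{equation}
Y^2-(x-\xi)I=\int_\xi^x(x+\xi-2\tau)\left[V(\tau)-V\Big(\frac{x+\xi}2\Big)\right]d\tau.
\end{equation}
This is positive, because $V$ is strictly decreasing and so the two factors in the integrand have the same sign. The functions $a$ and $b$ cannot both vanish identically, since Eq.~(\ref{TOV}) would then give $q=0$. It follows from Eq.~(\ref{IF}) that $Z(x_R)>0$.

Let $\xi_R=\xi(x_R)$. The difference $F(x)-J(\xi_R,x)$ has vanishing second derivative. At $x_R$ its value is zero and its slope is $2Z(x_R)$. Evaluating it at $x=\xi_R$, where $J=0$, we obtain
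\begin{equation}\label{Fneg}
F(\xi_R)=-2Z(x_R)\,(x_R-\xi_R)<0.
\end{equation}
Since $F(0)=q^2$, we have $\xi_R>0$. Hence the exterior metric, continued inwards, always reaches a black hole region.

To convert this into a mass bound, we write $F=2x[\mu(x)-m]$, where
\begin{equation}
\mu(x)=\frac{x^2+q^2-\ell x^{2+2/n}}{2x},\qquad \dot\mu=\frac{x^2(1-L)-q^2}{2x^2}.
\end{equation}
Equation~(\ref{Fneg}) and $F(x_R)>0$ state that
\begin{equation}\label{between}
\mu(\xi_R)<m<\mu(x_R),
\end{equation}
so $\dot\mu$ is positive somewhere in $(\xi_R,x_R)$. The function $x^2(1-L)$ increases on $(0,x_u)$ and decreases to $-\infty$ afterwards. Its maximum is $x_u^2/(n+1)$, and therefore
\begin{equation}\label{qmax}
q^2<q_u^2\equiv\frac1{n+1}\left(\frac{n^2}{2\Lambda}\right)^n.
\end{equation}
For such $q$, the equation
\begin{equation}\label{roots}
r^{2n}\left[1-L(r)\right]=q^2
\end{equation}
has exactly two positive roots $r_c<r_u<r_N$. The function $\mu$ increases between them and decreases elsewhere, and its values at the roots are
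\begin{equation}\label{mcN}
m_{c,N}=r_{c,N}^n\left(1-\frac{n+1}{n}\ell r_{c,N}^2\right).
\end{equation}
These are the masses of the cold and of the charged Nariai solution, while $q_u$ is the ultracold charge \cite{Romans}.

Since $\xi_R<x_u$, we have $\mu(\xi_R)\geq m_c$. Since $\mu$ increases somewhere to the left of $x_R$, we have $R>r_c$, and so $\mu(x_R)\leq m_N$. Equation~(\ref{between}) now shows that {\it for $\Lambda>0$, every object satisfying (i) has $q<q_u$ and}
\begin{equation}\label{fin}
m_c(q)<m<m_N(q).
\end{equation}
No restriction on the distribution or the sign of the charge density has been used.

\subsection{The condition at the surface}\label{S3B}

A second bound follows if we also impose (ii). The argument is of the same type as the edge lemma of Ref.~\cite{AR}. Suppose that $g_R<0$. In some outer layer we then have $g<0$, and Eq.~(\ref{TOV}) gives
\begin{equation}
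\frac{d(x^2\Pi)}{dx}=\frac{dq^2(x)}{dx}-2xag+2xb,
\end{equation}
where each of the three terms on the right is non-negative. But $x^2\Pi$ is non-negative and vanishes at the surface. It must therefore vanish throughout the layer, together with all three terms. The layer is then empty, contrary to the definition of $R$.

Thus $g_R\geq0$. By Eq.~(\ref{surf}), this means that
\begin{equation}\label{mt}
m\geq m_t(R)\equiv\frac{q^2}{R^n}+\frac{\ell R^{n+2}}{n}.
\end{equation}
Inserting Eq.~(\ref{mt}) into $y_R^2>0$ gives
\begin{equation}\label{rad}
\Delta+L(R)<1,
\end{equation}
which for $\Lambda>0$ is equivalent to $r_c<R<r_N$. Combining Eqs.~(\ref{fin}) and (\ref{mt}), we conclude that {\it for $\Lambda>0$, every object satisfying (i) and (ii) obeys Eq.~(\ref{rad}) and}
\begin{equation}\label{mainp}
\boxed{\,m\geq\max\left\{m_c(q),\ \frac{q^2}{R^n}+\frac{\ell R^{n+2}}{n}\right\}.}
\end{equation}

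\subsection{Negative or vanishing cosmological constant}\label{S3C}

For $\Lambda\leq0$ we compare the object with a uniform sphere with $K\geq\ell$. In this range $\varpi\geq0$, so $H_K>0$. The function $f=V-H_K^2$ satisfies
\begin{equation}
\dot f+\frac{2H_K}{xy_K}f=\dot V\geq0.
\end{equation}
By Eq.~(\ref{IF}), $H_K^2\leq V$, with strict inequality for $\Lambda<0$ and $r>0$. For $\Lambda=0$ we have $H_K\equiv1$.

Subtracting the two copies of Eq.~(\ref{Heq}), we obtain
\begin{equation}
\frac{d}{dx}(H-H_K)+\frac{H+H_K}{Y}(H-H_K)=\frac bY+\frac{V-H_K^2}{x}\left(\frac1y-\frac1{y_K}\right).
\end{equation}
A further application of Eq.~(\ref{IF}) gives the comparison principle
\begin{equation}\label{comp}
y\leq y_K\ \text{ on }[0,R]\quad\Longrightarrow\quad H\geq H_K\ \text{ on }[0,R].
\end{equation}
Equality at $r=R$ holds if and only if $b\equiv0$ and, when $\Lambda<0$, also $y\equiv y_K$.

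Equation~(\ref{ymax}) allows us to take $K=\ell$. For the rest of this subsection, $y_\ell$, $g_\ell$ and $H_\ell$ are evaluated at $r=R$. By Eqs.~(\ref{surf}) and (\ref{empty}), the inequality $H_R\geq H_\ell$ reads
\begin{equation}\label{presq}
y_\ell H_\ell-u\geq H_\ell\sqrt{y_\ell^2-2u+\Delta}>0.
\end{equation}
Both sides are positive, so we may square, with the result
\begin{equation}\label{quad}
u^2+2uH_\ell g_\ell\geq H_\ell^2\Delta.
\end{equation}
Equation~(\ref{ymax}) gives $2u\geq\Delta>0$, which selects the positive root. Moreover, Eq.~(\ref{presq}) gives $u<y_\ell H_\ell$, and then Eq.~(\ref{quad}) yields $\Delta<y_\ell^2+2y_\ell g_\ell=1-L(R)$. Hence {\it for $\Lambda\leq0$, every object satisfying (i) obeys Eq.~(\ref{rad}) and}
\begin{equation}\label{mainm}
\boxed{\,\frac{m}{R^n}\geq H_\ell\left(\sqrt{\frac{q^2}{R^{2n}}+g_\ell^2}-g_\ell\right).}
\end{equation}
The inequality is strict for $\Lambda<0$. For $\Lambda=0$ it reduces to $m\geq q$, with equality exactly for dust.

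\subsection{Objects with non-increasing mean energy density}\label{S3D}

We keep $\Lambda\leq0$ and first examine how the uniform spheres depend on $K\in[\ell,R^{-2})$. As $K$ increases, $y_K$ decreases strictly at each $r>0$. The derivation of Eq.~(\ref{comp}) used only Eq.~(\ref{Heq}) with $b\geq0$, so it applies to two uniform spheres and shows that $H_K$ does not decrease. Therefore $g_K=H_K-y_K$ increases strictly with $K$. The same is true of $Kr^2/y_K$, and hence of $a_K$.

Since $a_\ell=0$ and $g_\ell\geq0$, both $a_K$ and $g_K$ are positive for $K>\ell$. These uniform spheres therefore satisfy (i)--(iii). By Eq.~(\ref{aK}), $q_K(R)$ is a strictly increasing continuous function of $K$. It vanishes at $K=\ell$. As $K\to R^{-2}$, we have $y_K(R)\to0$ while $H_K^2\leq V$, so $q_K^2(R)/R^{2n}\to1-L(R)$. Consequently, for any $q>0$ and $R$ satisfying Eq.~(\ref{rad}), there is a unique $K_*$ with
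\begin{equation}\label{Kstar}
q_{K_*}(R)=q.
\end{equation}
The left-hand side is given explicitly by Eqs.~(\ref{hyp}) and (\ref{aK}).

Now consider an object satisfying (i) and (iii), and define $K$ by $y_R^2=1-KR^2$. Then $\ell<K<R^{-2}$, and condition (iii) gives $y\leq y_K$ throughout. By Eq.~(\ref{comp}), $H_R\geq H_K(R)$. Since $y_R=y_K(R)$ and $\Pi(R)=0$, Eq.~(\ref{con}) yields $q\leq q_K(R)$, that is, $K\geq K_*$. The first of Eqs.~(\ref{surf}) reads $2u=\Delta+(K-\ell)R^2$. Thus {\it for $\Lambda\leq0$, every object satisfying (i) and (iii) obeys}
\begin{equation}\label{mainB}
\boxed{\,m\geq\frac{q^2}{2R^n}+\frac12(K_*-\ell)R^{n+2}.}
\end{equation}

The uniform sphere with $K=K_*$ attains this bound. Conversely, equality forces $K=K_*$ and $H_R=H_K(R)$. For $\Lambda<0$ this gives $P=P_\perp=0$ and $y\equiv y_{K_*}$. The minimizer is then unique, up to the sign of its charge. Since Eq.~(\ref{mainm}) is strict for this sphere, Eq.~(\ref{mainB}) is strictly stronger than Eq.~(\ref{mainm}) when $\Lambda<0$.

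\section{Charged dust configurations of minimum mass}\label{S4}

We now show that Eqs.~(\ref{fin}), (\ref{mainp}) and (\ref{mainm}) are also optimal. All our examples consist of dust, so none of the bounds can be improved by assuming isotropy or the dominant energy condition.

\subsection{Negative or vanishing cosmological constant}

Let $q>0$ and $R$ satisfy Eq.~(\ref{rad}). For $\Lambda=0$, the uniform sphere $K_*$ has $m=q$.

For $\Lambda<0$, we take empty anti-de Sitter space for $x\leq x_R-\delta$. On $[x_R-\delta,x_R]$ we let $q(x)$ increase smoothly and strictly from $0$ to $q$, and solve Eq.~(\ref{dust}) with $H=H_\ell$ at the inner edge. At the point $(x,H)=(x_R,H_\ell(R))$, and for any value of $q(x)$ in $[0,q]$, Eqs.~(\ref{empty}) and (\ref{rad}) give
\begin{equation}
g\geq g_\ell(R)>0,\qquad H-g\geq H_\ell(R)-\sqrt{\Delta+g_\ell^2(R)}>0.
\end{equation}
The right-hand side of Eq.~(\ref{dust}) is therefore bounded in a neighbourhood of this point, uniformly in $\delta$. For small $\delta$ the solution exists up to $x_R$, and $H_R=H_\ell(R)+O(\delta)$. By Eq.~(\ref{adust}), it describes an object satisfying (i) and (ii). As $\delta\to0$,
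\begin{equation}
y_R\to H_\ell-\sqrt{\Delta+g_\ell^2},\qquad u=y_\ell H_\ell-y_RH_R\to H_\ell\left(\sqrt{\Delta+g_\ell^2}-g_\ell\right).
\end{equation}
{\it Equation~(\ref{mainm}) is thus the greatest lower bound for every admissible charge and radius.} The limiting configuration is a static thin shell of charged dust. Such shells are well known; see Ref.~\cite{GL} for the asymptotically flat case in $D$ dimensions.

\subsection{Positive cosmological constant: the range of masses}

Fix $0<q<q_u$, and consider the uniform spheres with $K=s^{-2}$ and $r_c\leq s\leq r_N$. In this range $s^{2n}[1-L(s)]\geq q^2$, so $L(s)<1$. Hence $K>\ell$ and
\begin{equation}
\varpi=\frac{n(n+1)\,[1-L(s)]}{s^2}>0.
\end{equation}
It follows that $g_K$ and $a_K$ are positive. Writing $r=s\sin\chi$, we see from Eq.~(\ref{aK}) that $q_K^2$ increases strictly from $0$ at $\chi=0$ to $s^{2n}[1-L(s)]$ at $\chi=\pi/2$.

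There is therefore a unique angle $\chi_1(s)$ at which $q_K=q$. It depends continuously on $s\in[r_c,r_N]$, and it equals $\pi/2$ only at the two endpoints. For $r_c<s<r_N$, cutting the sphere at $r_1(s)=s\sin\chi_1(s)$ gives an object of charge $q$ that satisfies (i)--(iii). By Eq.~(\ref{surf}), its mass is
\begin{equation}
m(s)=r_1^n\left[1-\frac{n+1}{n}\ell r_1^2-y_K(r_1)H_K(r_1)\right].
\end{equation}
This expression is continuous on the closed interval. At the endpoints $y_K(r_1)=0$, and comparison with Eq.~(\ref{mcN}) gives $m(r_c)=m_c$ and $m(r_N)=m_N$. {\it Hence every pair $(m,q)$ with $0<q<q_u$ and $m_c<m<m_N$ is realized by a uniform sphere of charged dust.}

\subsection{Positive cosmological constant: prescribed radius}

Now fix also $R\in(r_c,r_N)$, and let $m_*=\max\{m_c,m_t(R)\}$. The function $m_t(r)$ of Eq.~(\ref{mt}) is strictly convex in $\ln r$. Equations~(\ref{roots}) and (\ref{mcN}) give $m_t(r_c)=m_c$ and $m_t(r_N)=m_N$. Therefore $m_c\leq m_*<m_N$. Let $s_0<r_N$ be the largest value of $s$ for which $m(s)=m_*$.

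We claim that $r_1(s_0)<R$. If $s_0=r_c$, then $r_1(s_0)=r_c$ and the claim is clear. If $s_0>r_c$, then $m_*>m_c$ by Eq.~(\ref{fin}), so $m_*=m_t(R)>m_t(r_c)$. Convexity then gives $m_t(r)\geq m_*$ for all $r\geq R$. On the other hand, $g_K>0$ at the surface of the sphere, which means that $m_t(r_1)<m_*$. This proves the claim.

Choose $s$ slightly larger than $s_0$. Then $r_1<R$, and $m(s)$ exceeds $m_*$ by an arbitrarily small amount. Since $m(s)$ is larger than both $m_t(r_1)$ and $m_t(R)$, convexity gives $m(s)>m_t(r)$ on $[r_1,R]$. In the vacuum outside the sphere,
\begin{equation}
(y^2)'=\frac{2nyg}{r}=\frac{2n\,[m(s)-m_t(r)]}{r^{n+1}},
\end{equation}
so $y$ and $g$ are positive on this whole interval.

It remains to fill the interval with a tenuous envelope. We cut the sphere slightly earlier, at the radius where $q_K=q-\epsilon$. From there we continue with Eq.~(\ref{dust}), letting $q(x)$ grow linearly to the value $q$ at $x_R$. By continuous dependence on parameters, the solution exists up to $R$ for small $\epsilon$, and converges uniformly to the vacuum solution as $\epsilon\to0$. By Eq.~(\ref{adust}), $a$ is positive and of order $\epsilon$ in the envelope. The resulting object has charge $q$ and radius $R$, satisfies (i) and (ii), and has mass tending to $m(s)$.

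Condition (iii) holds as well. The function $(1-y^2)/r^2$ is constant in the core. In the envelope,
\begin{equation}
\left(\frac{1-y^2}{r^2}\right)'=-\frac2{r^3}\left[1-y^2+ny(g-a)\right]<0
\end{equation}
for small $\epsilon$, because $y<1$ and $g$ is bounded away from zero. {\it Equation~(\ref{mainp}) is thus the greatest lower bound for every admissible charge and radius, whether or not (iii) is imposed.}

\section{Limiting cases and physical implications}\label{S5}

\subsection{Special cases}

For $D=4$ we have $n=1$, $\ell=\Lambda/3$ and $L=\Lambda r^2$. Equations~(\ref{mainp}) and (\ref{mainm}) then reduce to Eqs.~(\ref{new4p}) and (\ref{new4m}).

For $\Lambda=0$, Eq.~(\ref{hyp}) becomes $\zeta_K=[2/(1+y_K)]^n$, and all the lower bounds equal $q$. The minimizers are the familiar spheres of electrically counterpoised dust \cite{BW}. The inequality $m\geq q$ is the expected one in this case, and we regard it as a check on the general result.

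The argument of Sec.~\ref{S3B} also applies to $q=0$. For $\Lambda>0$ it gives the minimum mean density $2\Lambda/(n\kappa)$, which is attained by a portion of the Einstein static universe ($\varpi=0$). For $D=4$ this is the known scale $\Lambda/4\pi G$ \cite{Bo04}, four times the value found in Ref.~\cite{BH05}.

For $\Lambda<0$ and $R\to\infty$ at fixed charge, Eq.~(\ref{mainm}) gives
\begin{equation}
m_{\min}\simeq\frac{(n+1)\,q^2}{2R^n}\to0.
\end{equation}
The confining effect of a negative cosmological constant therefore allows an arbitrarily large charge/mass ratio without any tension.

\subsection{Comparison with the earlier bounds}

For a regular centre the parameter $\Gamma$ of Ref.~\cite{BCHL} vanishes. The lower bound given there for small $\Delta$ and $\Lambda R^2$ is then, in our notation,
\begin{equation}\label{oldD}
u\geq u_0\equiv\Delta-\frac{\Delta-\ell R^2}{2(n+1)}.
\end{equation}
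Our bounds are strictly larger for all admissible parameters. For $\Lambda\geq0$ this is clear from Eq.~(\ref{mt}).

For $\Lambda<0$, let $k=-\ell R^2$ and $N=n+(n+2)k$. Equation~(\ref{rad}) states that $N>n\Delta$, or equivalently $\Delta+g_\ell^2<H_\ell^2$. The right-hand side of Eq.~(\ref{mainm}) is therefore
\begin{equation}
\frac{H_\ell\Delta}{\sqrt{\Delta+g_\ell^2}+g_\ell}>\frac{H_\ell\Delta}{H_\ell+g_\ell}=\Delta-\frac{k\Delta}{N}.
\end{equation}
The last expression exceeds $u_0$, since $(\Delta+k)N>(n+2)k\Delta+nk\Delta=2(n+1)k\Delta$.

The improvement can be arbitrarily large. For $\Lambda=0$, the ratio of the exact minimum to $u_0$ is $2(n+1)/[(2n+1)\sqrt\Delta]$, which diverges for weakly charged objects.

\subsection{Generic dark energy}

Reference~\cite{BCHL} also considers dark energy with density $\Lambda/\kappa$ and pressure $w\Lambda/\kappa$. The interior equations then coincide with Eqs.~(\ref{E1})--(\ref{E3}) after the replacements
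\begin{equation}
\Lambda\to-w\Lambda,\qquad \rho\to\rho+\frac{(1+w)\Lambda}{\kappa},\qquad m\to m+\frac{1+w}{2}\,\ell R^{n+2},
\end{equation}
where $m$ is defined by the value of $y_R$. Section~\ref{S3} uses only the interior solution and its surface values. If $(1+w)\Lambda\geq0$, condition (i) is preserved, and all the bounds of that Section hold with these replacements. We do not claim that they are optimal for $w\neq-1$.

\subsection{Implications for classical models of fundamental particles}

For $D=4$ and $\Lambda>0$, the radius-independent part of the bound is
\begin{equation}
m_c=q\left[1-\frac{\Lambda q^2}{6}+O(\Lambda^2q^4)\right].
\end{equation}
For the elementary charge and the observed $\Lambda$, the correction is of order $10^{-124}$. The minimum mass is then $e/\sqrt G\approx1.9\times10^{-6}$ g, about $2\times10^{21}$ electron masses.

Equation~(\ref{old4}) can be saturated by the mass and charge of the electron at a radius of the order of $e^2/m_ec^2$, an observation used in Refs.~\cite{BH07,BCHL}. Equation~(\ref{fin}) shows that no static sphere satisfying (i) has this mass and charge, whatever its radius. A static, spherical, classical model of the electron must contain tension or negative energy density, and the observed cosmological constant cannot take their place.

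\section{Discussions and final remarks}\label{S6}

We have determined the exact minimum mass of a static charged sphere without tension, for all $D\geq4$ and all values of $\Lambda$. For charge density of one sign, the possible charges and radii are given by Eq.~(\ref{rad}). The minimum mass is given by Eq.~(\ref{mainp}) for $\Lambda>0$ and by Eq.~(\ref{mainm}) for $\Lambda\leq0$. Requiring a non-increasing mean energy density leaves the first bound unchanged and replaces the second by Eq.~(\ref{mainB}).

The sign of $\Lambda$ changes the answer qualitatively. For $\Lambda>0$, equilibrium alone forces the exterior to be that of a non-degenerate black hole, and every such charged exterior occurs. There is then an absolute minimum mass for each charge, together with a sharp maximum mass and a sharp maximum charge. For $\Lambda<0$, the mass of a sufficiently large object can be arbitrarily small. Both conclusions follow from Eq.~(\ref{Heq}), in which neither the charge nor the matter density appears explicitly.

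Our results concern equilibrium. They apply in particular to stable objects, but we have not studied the stability of the minimizing configurations, and the minimum over stable objects could be larger. We have also assumed, as in Refs.~\cite{BH07,BCHL}, spherical symmetry and an areal radius that increases outwards. Whether the same bounds hold without spherical symmetry is left open.

\end{document}
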